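\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\bangle}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the Chodosh--Maximo index estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodosh and Maximo that a complete two-sided minimal surface in $\RR^3$ of genus $g$ with $r$ ends has index at least $\frac23(g+r)-1$. The test functions are the infinitesimal holomorphic deformations of the Gauss map, and the identity they satisfy comes from differentiating the harmonic map equation once. The same argument gives the stronger estimate that Chodosh and Maximo obtained later.
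\end{abstract}

\maketitle

\section{Introduction}

The Morse index of a complete minimal surface $\Sigma$ in $\RR^3$ counts the independent compactly supported variations that decrease area to second order. A two-sided surface of finite index has finite total curvature \cite{FC}, and therefore finite genus $g$ and a finite number $r$ of ends \cite{Oss}. Several results make this quantitative:
\begin{itemize}
\item Ros \cite{Ros} proved that $\Index(\Sigma)\geq \frac{2g}{3}$.
\item Chodosh--Maximo \cite{CM1} brought in the number of ends, and later \cite{CM2} their multiplicities.
\item Karpukhin \cite[\S 2.6]{Kar1} adapted the argument of Ros to multivalued branched minimal immersions of closed Riemann surfaces. Meeks--P\'erez \cite{MP} combined this with \cite{CM2} to allow both ends and branch points.
\end{itemize}

All of these use harmonic $1$-forms and rest on \cite[Lemma 1]{Ros}. That lemma consists of a Bochner-type identity involving the second fundamental form, and a classification of the forms for which the remainder in the identity vanishes. One must then justify using the identity at the ends or branch points. In \cite{CM1,CM2} this takes weighted $L^2$-spaces, the construction of weighted eigenfunctions, and a series of cutoff estimates.

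We prove the main theorem of \cite{CM1} without harmonic forms, the lemma of Ros, or weighted spaces. Surfaces are assumed to be connected.

\begin{theo}\label{theo:main}
A complete two-sided minimal immersion $\Sigma\to\RR^3$ of genus $g$ with $r$ ends satisfies
\[
\Index(\Sigma)\geq \frac23(g+r)-1 .
\]
More precisely, if the index is finite and the Gauss map has degree $d$, then
\begin{equation}\label{eq:main}
3\Index(\Sigma)\geq 4d-2g-1\geq 2g+2r-3 .
\end{equation}
\end{theo}

The idea is to deform the Gauss map $N$ on the closed Riemann surface that compactifies $\Sigma$. Its infinitesimal holomorphic deformations $X$ form a space of real dimension at least $4d+2-2g$. They are smooth across the punctures by definition, so the ends need no separate treatment. Since holomorphic maps are harmonic, the Jacobi operator sends each $X$ to a multiple of $N$. This multiple vanishes only if $X$ comes from a Killing field of $\SS^2$. A dimension count finishes the proof.

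The inequalities here are known, and only the proof is offered as new. The count, with three linear conditions for each negative eigenfunction, is due to Ros \cite{Ros}. The test functions turn out to be those of \cite{CM2} in a different description (Remark \ref{rema:forms}). Working on the compactification goes back to \cite{FC,MR} and is also the setting of \cite{Kar1}. It is classical that holomorphic deformations of a holomorphic map are Jacobi fields for the energy; see \cite{EL}.

The closest earlier argument is that of Karpukhin \cite[\S 3.2]{Kar2}. He applied the same count to Jacobi fields along harmonic maps from $\SS^2$ or $\RR\mathbb{P}^2$ to $\SS^{2m}$, and used twistor theory to show that the exceptional fields are rotations. For $m=1$ his result contains the genus zero case of \eqref{eq:main}. Our observation is that for holomorphic fields along a Gauss map this rigidity is local and elementary. The count then works in every genus and gives Theorem \ref{theo:main} directly.

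The sharper two-sided estimate of Chodosh--Maximo \cite[Theorem 1.1]{CM2} comes at no extra cost.

\begin{coro}
If $\Sigma$ as above has finite index and its ends have multiplicities $d_1,\dots,d_r$, then
\[
\Index(\Sigma)\geq\frac13\Big(2g+2\sum_{j=1}^r(d_j+1)-5\Big).
\]
\end{coro}
\begin{proof}
Insert the Jorge--Meeks formula $2d=2g-2+\sum_j(d_j+1)$ from \cite{JM} into the first inequality of \eqref{eq:main}.
\end{proof}

\subsection{Outline of the paper}
Section \ref{sec:finite} recalls the classical facts we use and passes to the closed surface. Section \ref{sec:deform} establishes the two properties of holomorphic deformations described above. Section \ref{sec:proof} contains the dimension count.

\section{Finite index and the Gauss map}\label{sec:finite}

Let $\Sigma\to\RR^3$ be a complete two-sided minimal immersion with Gauss map $N:\Sigma\to\SS^2\subset\RR^3$. Its Gauss curvature is $\kappa=-\frac12|\nabla N|^2$, so the second variation of area is
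\[
Q(u,u)=\int_\Sigma|\nabla u|^2-|\nabla N|^2u^2 .
\]
The index of $\Sigma$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\Sigma)$ on which $Q$ is negative definite. By the min-max principle, this is the limit of the Dirichlet indices of an exhaustion by balls, which is the definition used in \cite{CM1}. We orient $\SS^2$ so that $N$ is holomorphic.

Suppose from now on that the index is finite. Then $\Sigma$ has finite total curvature, by Fischer-Colbrie \cite{FC}. By Osserman \cite[\S 9]{Oss}, it follows that $\Sigma$ is conformally a closed Riemann surface $\overline\Sigma$ of genus $g$ with $r\geq1$ points removed, that $N$ extends to a holomorphic map $\overline\Sigma\to\SS^2$, and that $\int_\Sigma\kappa\leq2\pi(\chi(\Sigma)-r)$. If $d$ denotes the degree of $N$, then $\int_\Sigma\kappa=-4\pi d$, and the last inequality reads
\begin{equation}\label{eq:osserman}
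d\geq g+r-1 .
\end{equation}

The form $Q$ depends only on the conformal class of the metric. We fix a smooth conformal metric on $\overline\Sigma$ and use it for all gradients, Laplacians and integrals below. Then $Q(u,u)=\int_{\overline\Sigma}u\,Lu$ for $u\in C^\infty(\overline\Sigma)$, where
\[
L=-\Delta-|\nabla N|^2
\]
is a Schr\"odinger operator with smooth potential on a closed surface. Let $k$ be the number of its negative eigenvalues, counted with multiplicity, and let $\phi_1,\dots,\phi_k$ be corresponding orthonormal eigenfunctions. By the spectral theorem, if $u\in C^\infty(\overline\Sigma)$ is $L^2$-orthogonal to $\phi_1,\dots,\phi_k$, then
\begin{equation}\label{eq:spectral}
Q(u,u)\geq0,\quad\text{with equality only if } Lu=0 .
\end{equation}

Fischer-Colbrie \cite{FC} showed that $\Index(\Sigma)=k$. We need only the easy half.

\begin{lemm}\label{lemm:compactify}
$\Index(\Sigma)\geq k$.
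\end{lemm}
\begin{proof}
Points have zero capacity, so $C_c^\infty(\Sigma)$ is dense in $W^{1,2}(\overline\Sigma)$, where $Q$ is continuous. The matrix $Q(\phi_a,\phi_b)$ is negative definite, and it remains so when the $\phi_a$ are replaced by sufficiently close elements of $C_c^\infty(\Sigma)$.
\end{proof}

\section{Holomorphic deformations of the Gauss map}\label{sec:deform}

In this section we assume that $d\geq 1$. Let $H$ be the space of holomorphic sections of the line bundle $N^*T\SS^2$ over $\overline\Sigma$. By Riemann--Roch, a holomorphic line bundle of degree $m$ on $\overline\Sigma$ has at least $m+1-g$ holomorphic sections that are independent over $\CC$. Since $T\SS^2$ has degree $2$, our bundle has degree $2d$, and
\begin{equation}\label{eq:RR}
\dim_\RR H\geq 2(2d+1-g).
\end{equation}

The tangent planes of $\SS^2$ lie in $\RR^3$, so each $X\in H$ is a smooth map $X=(X_1,X_2,X_3):\overline\Sigma\to\RR^3$ with $\bangle{X,N}=0$. We apply $L$ to each component, and write $\bangle{\nabla N,\nabla X}=\sum_i\bangle{\nabla N_i,\nabla X_i}$.

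\begin{lemm}\label{lemm:identity}
Every $X\in H$ satisfies $LX=2\bangle{\nabla N,\nabla X}N$ on $\overline\Sigma$.
\end{lemm}
\begin{proof}
Every holomorphic map $v$ from an open subset of $\overline\Sigma$ to $\SS^2$ satisfies the harmonic map equation
\begin{equation}\label{eq:harmonic}
\Delta v+|\nabla v|^2v=0 .
\end{equation}
Indeed, for the identity map of $\SS^2$ this says that the coordinate functions have eigenvalue $2$, and holomorphic pullback multiplies both terms by the same conformal factor.

Given $p\in\overline\Sigma$, choose a holomorphic parametrization $\sigma:\CC\to\SS^2$ by inverse stereographic projection whose image contains $N(p)$. Near $p$ we have $N=\sigma(G)$ and $X=d\sigma_G(F)$ for holomorphic functions $G$ and $F$. The maps $N_t=\sigma(G+tF)$, $t\in\RR$, are holomorphic near $p$, with $N_0=N$ and $\partial_tN_t|_{t=0}=X$. Differentiating \eqref{eq:harmonic} for $v=N_t$ at $t=0$ gives
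\[
\Delta X+|\nabla N|^2X+2\bangle{\nabla N,\nabla X}N=0 .\qedhere
\]
\end{proof}

\begin{lemm}\label{lemm:killing}
The space $\{X\in H: LX=0\}$ has real dimension at most $3$.
\end{lemm}
\begin{proof}
Fix a disk $U\subset\overline\Sigma$ that $N$ maps biholomorphically onto its image. For $X\in H$, write $X=Y\circ N$ on $U$, where $Y$ is a holomorphic vector field on $N(U)\subset\SS^2$. By the identity theorem, the linear map $X\mapsto Y$ is injective. Since $N$ is conformal,
\[
\bangle{\nabla N,\nabla X}=\tfrac12|\nabla N|^2\,(\Div_{\SS^2} Y)\circ N\quad\text{on }U .
\]
If $LX=0$, Lemma \ref{lemm:identity} therefore gives $\Div_{\SS^2}Y=0$. The local flow of $Y$ preserves both angles and area, so $Y$ is a Killing field. A Killing field on a connected surface is determined by its value and its skew-symmetric covariant derivative at one point, that is, by three real numbers.
\end{proof}

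\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

There is nothing to prove if the index is infinite, so we assume it is finite and prove \eqref{eq:main}. By \eqref{eq:osserman} and $r\geq1$,
\[
4d-2g-1\geq 2g+4r-5\geq 2g+2r-3,
\]
which is the second inequality. The first is trivial when $d=0$, so let $d\geq1$.

Suppose that $X\in H$ satisfies the $3k$ real linear conditions
\[
\int_{\overline\Sigma}X_i\,\phi_a=0,\qquad 1\leq i\leq3,\quad 1\leq a\leq k .
\]
By Lemma \ref{lemm:identity} and $\bangle{X,N}=0$,
\[
\sum_{i=1}^3Q(X_i,X_i)=\int_{\overline\Sigma}\bangle{X,LX}=0 .
\]
By \eqref{eq:spectral}, each term on the left is nonnegative. Hence each term vanishes, and $LX=0$. Lemma \ref{lemm:killing} now shows that the solutions of the $3k$ conditions form a space of dimension at most $3$, so $\dim_\RR H\leq3k+3$. Together with Lemma \ref{lemm:compactify} and \eqref{eq:RR}, this gives
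\[
3\Index(\Sigma)\geq 3k\geq\dim_\RR H-3\geq4d-2g-1,
\]
as required. \qed

\begin{rema}\label{rema:forms}
The following comparison is not needed for the proof. For $p\in\Sigma$, the planes $T_p\Sigma$ and $T_{N(p)}\SS^2$ coincide in $\RR^3$, but carry opposite complex structures. A section of $N^*T\SS^2$ over $\Sigma$ is thus a tangent field on $\Sigma$. It is holomorphic exactly when its covariant derivative in the induced metric is symmetric and trace-free, that is, when the dual $1$-form is harmonic. It extends across the punctures exactly when it is bounded. So $H$ corresponds to the bounded harmonic $1$-forms on $\Sigma$, which are the forms that the logarithmic weight of \cite{CM2} admits. Lemmas \ref{lemm:identity} and \ref{lemm:killing} replace the two parts of \cite[Lemma 1]{Ros}.
\end{rema}

\end{document}
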